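\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bof}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\kn}{\mathbf{k}_n}

\title{A short proof of pointwise coverage for sparse variational Gaussian process regression with a Brownian motion prior}
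\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Travis and Ray on the frequentist coverage of pointwise credible intervals from a sparse variational Gaussian process with a rescaled Brownian motion prior. The proof writes the bias caused by sparsity as the discarded part of the kernel matrix applied to the bias of the full posterior. It uses no Fourier coefficients of the truth and assumes no earlier results on the full posterior. For a prior of regularity $\gamma$, it also lowers the required number of inducing variables to $m\gg n^{1/(1+2\gamma)}$, and this condition cannot be weakened.
\end{abstract}

\section{Introduction}

Suppose that a function $f:[0,1]\to\R$ is observed with noise at fixed design points,
\begin{equation}\label{eq:model}
y_l=f(x_l)+\eps_l,\qquad \eps_l\sim^{iid}N(0,1),\qquad l=1,\dots,n,
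\end{equation}
and that we want an interval for its value at a given point $x$. A Gaussian process (GP) prior supplies a posterior credible interval. Sparse variational GP regression (SGPR) \cite{T09} replaces the posterior by an approximation built from $m\le n$ inducing variables. How often does the approximate interval contain the true value?

Travis and Ray \cite[Theorem 3.6]{TR23} answered this for a regular design, eigenvector inducing variables, an $\alpha$-H\"older truth and a rescaled Brownian motion prior of regularity $\gamma$. They assume $m\gg n^{\frac{1}{1+2\gamma}\frac{2+\alpha}{1+\alpha}}$ and show that the coverage has an explicit conservative limit if $\alpha>\gamma$, while it can be arbitrarily low if $\alpha\le\gamma$. Their proof diagonalizes the kernel matrix by solving a recurrence, bounds each discrete Fourier coefficient of the truth through a Riemann sum, and treats points off the grid by a further expansion. This reduces the theorem to its counterpart for the full posterior, which is the subject of a separate paper by Sniekers and van der Vaart \cite{SV15}.

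We prove the whole theorem, including the part concerning the full posterior, from three observations.
\begin{enumerate}
\item For any invertible kernel matrix, sparsity changes the vector $\bb$ of posterior biases at the design points to $\bb+\bD\bb$, where $\bD$ is the discarded part of that matrix.
\item For Brownian motion, the full posterior mean averages the reflected data against a two-sided geometric distribution. The size of $\bb$ thus follows directly from the H\"older condition, and the variances are geometric series.
\item One summation by parts bounds all the entries of $\bD$.
\end{enumerate}
The first observation is the source of the simplification. The smoothness of the truth enters only through $\bb$, which does not depend on $m$, and sparsity enters only through $\bD$, which does not depend on the truth. The truth therefore never has to be expanded in the eigenbasis. The argument is also sharper: it works whenever $m\gg n^{\frac1{1+2\gamma}}$, the threshold suggested by the simulations in \cite[Appendix B]{TR23} and left open there. The contraction theorem of \cite{TR23} follows from the same estimates.

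\textbf{Related work.} The closest works are \cite{TR23} and \cite{SV15}. The reduction of coverage to one bias and two variances is used in both. The results for $m=n$ that we rederive, including the variance constants and the effect of a cusp in the truth, are due to \cite{SV15}. The eigenpairs below appear in \cite[Lemma A.1]{TR23}. Our Lemma \ref{lem:general} recasts \cite[Lemma 3.1]{TR23} using the familiar fact that the kernel coefficients of a GP posterior mean are proportional to its residuals.

The other tools are classical. Two-sided geometric weights are known in time series analysis as the exponential smoothing filter \cite{KR93}. They are a discrete case of the equivalent kernel \cite{S84}, which Yang et al.\ \cite{YBP17} used to study the coverage of full GP posteriors. Diagonalizing a second difference matrix by reflection is explained in \cite{S99}, and summation by parts against the Dirichlet kernel in \cite[Chapter I]{Z02}.

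For SGPRs, Burt et al.\ \cite{BRW19} and recently Xun \cite{X26} study the Kullback--Leibler divergence to the full posterior. Nieman et al.\ \cite{NSZ22,NSZ23} treat contraction and credible balls in $L^2$, where the threshold $n^{\frac1{1+2\gamma}}$ also appears. We know of no proof of the pointwise theorem other than the original.

\textbf{Organization.} Section \ref{sec:setup} defines the method, Section \ref{sec:results} states the results and Section \ref{sec:discussion} comments on their scope. All proofs are in Appendix \ref{sec:proofs}.

\section{Problem setup and eigenvector inducing variables}\label{sec:setup}

The data $\by=(y_1,\dots,y_n)^T$ are generated by \eqref{eq:model} with $f$ equal to a fixed function $f_0$. Their law is $P_{f_0}$ and their mean is $\bof_0=(f_0(x_1),\dots,f_0(x_n))^T$. For $\alpha\in(0,1]$, the space $C^\alpha[0,1]$ consists of the functions with finite norm
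\[
\|f\|_{C^\alpha}=\sup_t|f(t)|+\sup_{s\ne t}\frac{|f(s)-f(t)|}{|s-t|^\alpha}.
\]
On $\R^n$ we use the Euclidean norm $\|\cdot\|$, the norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$, and the standard basis $\be_1,\dots,\be_n$. The notations $a_n\sim a_n'$, $a_n\gg a_n'$ and $a_n\lesssim a_n'$ mean that $a_n/a_n'$ tends to one, tends to infinity and is eventually bounded, respectively.

Give $f$ a centred GP prior with covariance kernel $k$, and set $\kn(x)=(k(x,x_l))_{l\le n}$. We assume that the kernel matrix $\bK=(k(x_r,x_l))_{r,l\le n}$ is invertible, with eigenvalues $\mu_1\ge\dots\ge\mu_n>0$ and orthonormal eigenvectors $\bv_j=(v_j^l)_{l\le n}$. The eigenvector inducing variables are $\sum_l v_j^lf(x_l)$ for $j=1,\dots,m$. Under the resulting SGPR $Q^*$, the value $f(x)$ is normal with mean and variance \cite{BRW19,TR23}
\begin{equation}\label{eq:sgpr}
\nu_m(x)=\sum_{j\le m}\frac{(\bv_j^T\kn(x))(\bv_j^T\by)}{1+\mu_j},
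\qquad
\sigma_m^2(x)=k(x,x)-\sum_{j\le m}\frac{(\bv_j^T\kn(x))^2}{1+\mu_j}.
\end{equation}
These formulas can be taken as the definition of the method, and $m=n$ gives the full posterior.

For $\delta\in(0,1)$, define $z_{1-\delta}$ by $P(|N(0,1)|\le z_{1-\delta})=1-\delta$. The credible interval $C_m^\delta$ has endpoints $\nu_m(x)\pm z_{1-\delta}\sigma_m(x)$. Suppressing $x$ from the notation, write
\[
b_m=E_{f_0}\nu_m(x)-f_0(x),\qquad t_m^2=\mathrm{var}_{f_0}\,\nu_m(x),\qquad \sigma_m^2=\sigma_m^2(x).
\]
As $\nu_m(x)$ is linear in $\by$, the frequentist coverage is exactly
\begin{equation}\label{eq:coverage}
q_m^\delta:=P_{f_0}\big(f_0(x)\in C_m^\delta\big)
=P\Big(\big|N(b_m/\sigma_m,\;t_m^2/\sigma_m^2)\big|\le z_{1-\delta}\Big).
\end{equation}

\section{Main results}\label{sec:results}

\subsection{A general identity for the effect of sparsity}

Define
\[
\bw=\bK^{-1}\kn(x),\qquad
\bH=(\bI+\bK^{-1})^{-1},\qquad
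\bb=\bH\bof_0-\bof_0,\qquad
\bD=\sum_{j>m}\mu_j\bv_j\bv_j^T .
\]
The weights $\bw$ interpolate from the design points to $x$. The matrix $\bH$ maps the data to the full posterior mean at the design points, and $\bb$ is the bias of that mean.

\begin{lemma}\label{lem:general}
The full posterior satisfies
\begin{equation}\label{eq:full}
b_n=\bw^T\bb+\big(\bw^T\bof_0-f_0(x)\big),\qquad
t_n^2=\|\bH\bw\|^2,\qquad
\sigma_n^2=\bw^T\bH\bw+\big(k(x,x)-\bw^T\bK\bw\big).
\end{equation}
For every $m\le n$, the SGPR satisfies
\begin{gather}
b_m-b_n=\bw^T\bD\bb,\label{eq:biasgap}\\
0\le t_n^2-t_m^2\le\sigma_m^2-\sigma_n^2=\sum_{j>m}\frac{\mu_j^2}{1+\mu_j}(\bv_j^T\bw)^2\le\bw^T\bD\bw.\label{eq:vargap}
\end{gather}
\end{lemma}

Thus the single vector $\bD\bw$ controls the effect of sparsity on all three quantities in \eqref{eq:coverage}.

\subsection{Regular design with rescaled Brownian motion prior}

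From now on we work in the setting of \cite{TR23}. Fix $x\in(0,1)$ and $\alpha,\gamma\in(0,1]$, and take
\[
L=n+\tfrac12,\qquad x_l=l/L,\qquad k(s,t)=L^{\frac{1-2\gamma}{1+2\gamma}}(s\wedge t).
\]
Let $m=m_n\in\{1,\dots,n\}$ and put
\[
\lambda=L^{\frac1{1+2\gamma}},\qquad h=\lambda/L=\lambda^{-2\gamma},\qquad \tau=\lambda/m.
\]
The posterior mean averages over a window of width about $1/\lambda$, which contains about $1/h$ observations. The condition $m\gg n^{\frac1{1+2\gamma}}$ says that $\tau\to0$.

\begin{proposition}[Bias and variances]\label{prop:main}
As $n\to\infty$, with implicit constants depending only on $\alpha$, $\gamma$ and $x$:
\begin{itemize}
\item[(a)] $t_m^2=h\big(\frac14+o(1)+O(\tau)\big)$ and $\sigma_m^2=h\big(\frac12+o(1)+O(\tau)\big)$.
\item[(b)] $|b_m|\lesssim\|f_0\|_{C^\alpha}\,\lambda^{-\alpha}(1+\tau^2\log n)$ for all $f_0\in C^\alpha[0,1]$.
\item[(c)] If $f_0(t)=|t-x|^\alpha$ and $\tau\to0$, then $b_m\sim\Gamma(1+\alpha)\lambda^{-\alpha}$.
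\end{itemize}
\end{proposition}

A bound on the pointwise contraction rate follows at once.

\begin{theorem}[Pointwise contraction]\label{thm:contraction}
Let $f_0\in C^\alpha[0,1]$ and $\epsilon_{n,m}=n^{-\frac{\alpha\wedge\gamma}{1+2\gamma}}\big(1+n^{\frac2{1+2\gamma}}m^{-2}\log n\big)$. For every sequence $M_n\to\infty$,
\[
E_{f_0}Q^*\big(|f(x)-f_0(x)|>M_n\epsilon_{n,m}\big)\to0.
\]
\end{theorem}

Since $\epsilon_{n,m}\lesssim n^{-\frac{\alpha\wedge\gamma}{1+2\gamma}}+n^{\frac2{1+2\gamma}}m^{-1-\alpha}$, this contains \cite[Theorem 3.5]{TR23}. The main theorem comes from inserting Proposition \ref{prop:main} into \eqref{eq:coverage}.

\begin{theorem}[Pointwise coverage]\label{thm:coverage}
Let $m\gg n^{\frac1{1+2\gamma}}$ and $\delta\in(0,1)$. Set $p_\delta=P(|N(0,1/2)|\le z_{1-\delta})$, so that $p_\delta>1-\delta$.
\begin{itemize}
\item[(i)] (Undersmoothing) For $\alpha>\gamma$, we have $q_m^\delta\to p_\delta$ for every $f_0\in C^\alpha[0,1]$, uniformly over bounded subsets of this space.
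\item[(ii)] (Correct smoothing) For $\alpha=\gamma$, every $p\in(0,p_\delta]$ is the limit of $q_m^\delta$ for some $f_0\in C^\alpha[0,1]$. More precisely, the function $f_0(t)=A|t-x|^\alpha$ with $A\ge0$ gives
\[
q_m^\delta\to P\Big(\big|N\big(\sqrt2A\,\Gamma(1+\alpha),\,1/2\big)\big|\le z_{1-\delta}\Big).
\]
\item[(iii)] (Oversmoothing) For $\alpha<\gamma$, the function $f_0(t)=|t-x|^\alpha$ lies in $C^\alpha[0,1]$ and gives $q_m^\delta\to0$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 3.6]{TR23}, because $\frac{2+\alpha}{1+\alpha}>1$. For $\alpha=\gamma=1$, for example, the requirement drops from $m\gg n^{1/2}$ to $m\gg n^{1/3}$. The next result, which is not used in proving the theorems, shows that it can drop no further.

\begin{proposition}[Sharpness]\label{prop:sharp}
If $m/n^{\frac1{1+2\gamma}}$ does not tend to infinity, then $\limsup_n q_m^\delta>p_\delta$ for $f_0=0$.
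\end{proposition}

\section{Discussion}\label{sec:discussion}

The constants above can be compared with the simulations in \cite[Table 1]{TR23}. Take $n=1000$, $\alpha=\gamma=x=1/2$, $\delta=0.1$ and $f_0(t)=|t-1/2|^{1/2}$. The leading terms in Proposition \ref{prop:main} give interval length $0.41$, root mean square error $0.18$ and coverage $0.71$. The values reported there from 500 replications are $0.41$, $0.18$ and $0.74$.

Lemma \ref{lem:general} holds for any invertible kernel matrix, so it also applies to Mat\'ern priors and irregular designs. Our estimates of $\bH$ and $\bD$ use the Brownian kernel and the regular grid, and would have to be replaced in those settings. Finally, Theorem \ref{thm:contraction} gives the rate of the full posterior once $m\gtrsim n^{\frac1{1+2\gamma}}\sqrt{\log n}$. We do not claim that this logarithmic factor is optimal.

\appendix

\section{Proofs}\label{sec:proofs}

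\subsection{The general identity}

\begin{proof}[Proof of Lemma \ref{lem:general}]
Put $\bH_m=\sum_{j\le m}\frac{\mu_j}{1+\mu_j}\bv_j\bv_j^T$, so that $\bH_n=\bH$. Substituting $\kn(x)=\bK\bw$ into \eqref{eq:sgpr} gives
\[
\nu_m(x)=\bw^T\bH_m\by,\qquad
t_m^2=\sum_{j\le m}\frac{\mu_j^2(\bv_j^T\bw)^2}{(1+\mu_j)^2},\qquad
\sigma_m^2=k(x,x)-\sum_{j\le m}\frac{\mu_j^2(\bv_j^T\bw)^2}{1+\mu_j}.
\]
Taking $m=n$ and using $\frac{\mu^2}{1+\mu}=\mu-\frac{\mu}{1+\mu}$ yields \eqref{eq:full}. Taking differences and using $\frac{\mu^2}{(1+\mu)^2}\le\frac{\mu^2}{1+\mu}\le\mu$ yields \eqref{eq:vargap}. Finally, $\bH_m-\bH=\bD(\bH-\bI)$, as one checks on each $\bv_j$. Applying this to $\bof_0$ yields \eqref{eq:biasgap}.
\end{proof}

\subsection{Rescaled Brownian motion prior}

Below, $n$ is sufficiently large and $c>0$ is a constant depending only on $x$. Since $\lambda$ is a positive power of $L$, the quantity $e^{-c\lambda}$ decays faster than every power of $n$.

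In our notation $k(s,t)=h^2(Ls\wedge Lt)$, so $\bK_{rl}=h^2(r\wedge l)$. Write $Lx=i+\theta$ with $i\in\{1,\dots,n-1\}$ and $\theta\in[0,1)$. Each function $k(\cdot,x_l)$ is affine between consecutive design points. Hence
\begin{equation}\label{eq:w}
\bw=(1-\theta)\be_i+\theta\be_{i+1},\qquad
k(x,x)-\bw^T\bK\bw=h^2\theta(1-\theta),\qquad
|\bw^T\bof_0-f_0(x)|\le\|f_0\|_{C^\alpha}L^{-\alpha}.
\end{equation}

Let $\rho\in(0,1)$ solve $(1-\rho)^2=h^2\rho$, so that $1-\rho\sim h$ and $\rho^{1/h}\to e^{-1}$. Define random variables $X$ and $Z$ by
\[
P(X=r)=p_r:=\frac{1-\rho}{1+\rho}\,\rho^{|r|}\quad(r\in\Z),\qquad Z=hX .
\]
For $s>0$, the probability $P(|Z|\ge s)=\frac{2}{1+\rho}\rho^{\lceil s/h\rceil}$ tends to $e^{-s}$ and is at most $2e^{-s/2}$. Dominated convergence gives
\begin{equation}\label{eq:moments}
E|Z|^a\to\Gamma(1+a)\qquad\text{for every }a>0 .
\end{equation}
With $d_l=x_l\wedge(1-x_l)$, the same tail bound gives
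\begin{equation}\label{eq:exit}
P(l+X\notin\{1,\dots,n\})\le P(|Z|\ge\lambda d_l)\le2e^{-\lambda d_l/2},\qquad 1\le l\le n.
\end{equation}

We identify $\bz\in\R^n$ with its unique extension $(z_l)_{l\in\Z}$ that is odd about $0$ and even about $L$. Explicitly, $(z_0,\dots,z_{2n})=(0,z_1,\dots,z_n,z_n,\dots,z_1)$ and $z_{l+2n+1}=-z_l$.

\begin{lemma}[Reflection]\label{lem:reflection}
For all $\bz\in\R^n$ we have $(\bH\bz)_l=Ez_{l+X}$. Moreover, with $\psi_j=(2j-1)\pi/(2L)$,
\[
v_j^l=\sqrt{2/L}\,\sin(l\psi_j),\qquad
\mu_j=\frac{h^2}{4\sin^2(\psi_j/2)}\le\frac{\lambda^2}{(2j-1)^2}.
\]
\end{lemma}

\begin{proof}
Convolution with a symmetric summable sequence preserves both reflection symmetries. This applies to $p$ and to the second difference $(\Delta z)_l=z_{l+1}-2z_l+z_{l-1}$, so both act on $\R^n$. The extension of the $r$th column of $\bK$ equals $h^2(r\wedge l)$ for $0\le l\le n+1$, so $\Delta\bK\be_r=-h^2\be_r$. That is,
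\[
\bK^{-1}=-h^{-2}\Delta,\qquad \bH^{-1}=\bI-h^{-2}\Delta .
\]
The sequence $p-h^{-2}\Delta p$ vanishes away from $0$ because $\rho+\rho^{-1}-2=h^2$. It sums to one, so it is the unit mass at $0$. Therefore $\bH^{-1}(p*\bz)=\bz$, which is the first claim.

The sequence $\sin(l\psi_j)$ has both symmetries, and $-\Delta$ multiplies it by $4\sin^2(\psi_j/2)$. Since $0<\psi_1<\dots<\psi_n<\pi$, this gives all $n$ eigenpairs of $\bK$ in the stated order. The normalization is $\sum_{l=1}^n\sin^2(l\psi_j)=\frac14\sum_{l=0}^{2n}(1-\cos(2l\psi_j))=L/2$. The bound on $\mu_j$ follows from $\sin(\psi_j/2)\ge\psi_j/\pi$.
\end{proof}

The next lemma is the only estimate needed for the discarded eigenvectors. Let $s_l=\lambda(x_l-x)=h(l-Lx)$.

\begin{lemma}[Discarded kernel]\label{lem:discarded}
For $1\le l\le n$,
\[
|(\bD\bw)_l|\le\frac{2\tau^2}{L/m+|l-Lx|}=\frac{2h\tau^2}{\tau+|s_l|}.
\]
In particular, $\bw^T\bD\bw\le2h\tau$ and $\|\bD\bw\|_1\lesssim\tau^2\log n$.
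\end{lemma}

\begin{proof}
We may assume $m<n$. By Lemma \ref{lem:reflection}, every entry of $\bD$ satisfies
\[
|\bD_{rl}|\le\frac2L\sum_{j>m}\frac{\lambda^2}{4j(j-1)}\le\frac{\tau^2}{2L/m}.
\]
For $r\ne l$, write $Lv_j^rv_j^l=\cos((r-l)\psi_j)-\cos((r+l)\psi_j)$ and apply
\begin{equation}\label{eq:dirichlet}
\sum_{j=1}^J\cos((2j-1)\phi)=\frac{\sin(2J\phi)}{2\sin\phi}
\end{equation}
at $\phi_\pm=(r\pm l)\pi/(2L)$. As $r,l\in[0,L]$, we have $\sin\phi_+\ge|\sin\phi_-|\ge|r-l|/L$. Hence $|\sum_{j\le J}v_j^rv_j^l|\le1/|r-l|$ for all $J\le n$. The $\mu_j$ are positive and decreasing, so summation by parts gives
\[
|\bD_{rl}|\le\frac{2\mu_{m+1}}{|r-l|}\le\frac{\tau^2}{2|r-l|}.
\]
The two bounds together give $|\bD_{rl}|\,(L/m+|r-l|)\le\tau^2$ for all $r,l$. For $r\in\{i,i+1\}$ we have $|r-Lx|\le1\le L/m$, and thus $L/m+|l-Lx|\le2(L/m+|r-l|)$. Averaging these two rows with the weights in \eqref{eq:w} proves the bound. Its two consequences follow by taking the maximum and the sum over $l$.
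\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
(a) Lemma \ref{lem:reflection} with $\bz=\be_l$ and \eqref{eq:exit} give $\bH_{rl}=p_{l-r}+O(e^{-c\lambda})$ for $r\in\{i,i+1\}$, uniformly in $l$. The matrix $\bH$ is symmetric and neighbouring values of $p$ have ratio $1+O(h)$, so
\[
(\bH\bw)_l=(1+O(h))\,p_{l-i}+O(e^{-c\lambda}).
\]
Insert this and \eqref{eq:w} into \eqref{eq:full}, and use \eqref{eq:exit} to extend the sum of squares to $\Z$. We obtain
\[
\sigma_n^2\sim p_0\sim\frac h2,\qquad
t_n^2\sim\sum_{r\in\Z}p_r^2=p_0^2\,\frac{1+\rho^2}{1-\rho^2}\sim\frac h4 .
\]
By \eqref{eq:vargap} and Lemma \ref{lem:discarded}, passing from $n$ to $m$ changes each variance by at most $2h\tau$.

\medskip
(b) Extend $f_0$ to $\R$ in any way that keeps its H\"older constant, for instance by constants. Split $\bb=\bg+\bbeta$, where
\[
g_l=Ef_0(x_l+Z/\lambda)-f_0(x_l),\qquad\text{so that}\qquad
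\|\bg\|_\infty\le\|f_0\|_{C^\alpha}\lambda^{-\alpha}E|Z|^\alpha .
\]
The remainder $\bbeta$ is a boundary effect. Indeed, by Lemma \ref{lem:reflection}, $\beta_l$ is the expectation of $(\bof_0)_{l+X}-f_0((l+X)/L)$. This variable vanishes when $1\le l+X\le n$ and is at most $\|f_0\|_{C^\alpha}(2+|Z|^\alpha)$ in absolute value. The Cauchy--Schwarz inequality, \eqref{eq:moments} and \eqref{eq:exit} give
\[
|\beta_l|\lesssim\|f_0\|_{C^\alpha}e^{-\lambda d_l/4},\qquad\text{and hence}\qquad
\|\bbeta\|_1\lesssim\|f_0\|_{C^\alpha}/h .
\]
If $|x_l-x|\le\frac12(x\wedge(1-x))$, then $|\beta_l|\lesssim\|f_0\|_{C^\alpha}e^{-c\lambda}$. For all other $l$ we have $w_l=0$ and, by Lemma \ref{lem:discarded}, $|(\bD\bw)_l|\lesssim h\tau^2/\lambda$. Therefore
\[
|(\bw+\bD\bw)^T\bbeta|\lesssim\|f_0\|_{C^\alpha}\big((1+\tau^2\log n)e^{-c\lambda}+\tau^2/\lambda\big).
\]
Combining this with \eqref{eq:full}, \eqref{eq:biasgap} and \eqref{eq:w} gives
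\begin{equation}\label{eq:bias}
b_m=\bw^T\bg+\bw^T\bD\bg+O\big(\|f_0\|_{C^\alpha}(L^{-\alpha}+\tau^2/\lambda)\big).
\end{equation}
The first two terms together are at most $(1+\|\bD\bw\|_1)\|\bg\|_\infty$ in absolute value, and (b) follows from Lemma \ref{lem:discarded}.

\medskip
(c) Use the extension $f_0(t)=|t-x|^\alpha$, $t\in\R$. Then
\[
g_l=\lambda^{-\alpha}G(s_l),\qquad G(s)=E|s+Z|^\alpha-|s|^\alpha .
\]
Since $|G(s)-E|Z|^\alpha|\le2|s|^\alpha$ and $|s_i|,|s_{i+1}|\le h$, \eqref{eq:moments} gives $\bw^T\bg\sim\Gamma(1+\alpha)\lambda^{-\alpha}$. The error term in \eqref{eq:bias} is $o(\lambda^{-\alpha})$, and $|\bw^T\bD\bg|\lesssim\lambda^{-\alpha}\tau^2\log n$ as in (b). This proves (c) when $\tau^2\log n\to0$, which already covers the whole range of $m$ in \cite{TR23}.

To assume only $\tau\to0$, we use the decay of $G$. We have $\big||1+u|^\alpha-1-\alpha u\big|\lesssim u^2$ for all real $u$, by Taylor's theorem for $|u|\le1/2$ and by linear growth otherwise. Taking $u=Z/s$ and using $EZ=0$ gives $|G(s)|\lesssim|s|^{\alpha-2}EZ^2$. Also $|G(s)|\le E|Z|^\alpha$, so $|G(s)|\lesssim(1+|s|)^{-1}$. For $\tau\le1$, Lemma \ref{lem:discarded} implies $|(\bD\bw)_l|\le2h\tau/(1+|s_l|)$. As the $s_l$ are spaced $h$ apart,
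\[
|\bw^T\bD\bg|\lesssim\tau\lambda^{-\alpha}\sum_{l=1}^n\frac{h}{(1+|s_l|)^2}\lesssim\tau\lambda^{-\alpha}=o(\lambda^{-\alpha}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contraction}]
By Proposition \ref{prop:main}(a), (b) and $h=\lambda^{-2\gamma}$,
\[
E_{f_0}\int|f(x)-f_0(x)|^2\,dQ^*(f)=b_m^2+t_m^2+\sigma_m^2
\lesssim\lambda^{-2\alpha}(1+\tau^2\log n)^2+\lambda^{-2\gamma}(1+\tau)\lesssim\epsilon_{n,m}^2 .
\]
Now apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coverage}]
Since $\tau\to0$, Proposition \ref{prop:main}(a) gives $t_m^2/\sigma_m^2\to1/2$ and $\sigma_m\sim\lambda^{-\gamma}/\sqrt2$. By \eqref{eq:coverage}, it remains to find the limit of $b_m/\sigma_m$.

If $\alpha>\gamma$, part (b) gives $|b_m|/\sigma_m\lesssim\|f_0\|_{C^\alpha}\lambda^{\gamma-\alpha}\log n\to0$, which proves (i). For $f_0(t)=A|t-x|^\alpha$, part (c) and the linearity of $b_m$ in $f_0$ give
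\[
b_m/\sigma_m=(1+o(1))\sqrt2A\,\Gamma(1+\alpha)\,\lambda^{\gamma-\alpha}.
\]
For $\alpha<\gamma$ and $A=1$ this diverges, which proves (iii). For $\alpha=\gamma$ it gives the limit displayed in (ii). That limit is continuous in $A$, equals $p_\delta$ at $A=0$ and tends to zero as $A\to\infty$, so it takes every value in $(0,p_\delta]$.
\end{proof}

\subsection{Sharpness of the threshold}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Pass to a subsequence on which $m\le M:=\lceil C\lambda\rceil$ for some constant $C>0$. Eventually $2M\le n$. For $M<j\le2M$ we have $\psi_j\lesssim h$, so Lemma \ref{lem:reflection} and \eqref{eq:w} give
\[
\mu_j\ge h^2/\psi_j^2\gtrsim1,\qquad
L(\bv_j^T\bw)^2=2\sin^2(Lx\psi_j)+O(h)=1-\cos((2j-1)\pi x)+O(h).
\]
By \eqref{eq:dirichlet} with $\phi=\pi x$, the cosines sum to $O(1)$ over this range of $j$. Thus \eqref{eq:vargap} gives $\sigma_m^2-\sigma_n^2\gtrsim M/L\gtrsim h$. Since $t_m^2\le t_n^2\sim h/4$ and $\sigma_n^2\sim h/2$, we get $\limsup t_m^2/\sigma_m^2<1/2$ along the subsequence. For $f_0=0$ the bias vanishes, and the claim follows from \eqref{eq:coverage}.
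\end{proof}

\end{document}
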